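\documentclass[a4paper,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\II}{\mathbb I}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
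\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bE}{\mathbf E}
\newcommand{\fm}{\mathfrak m}
\newcommand{\su}{\mathsf u}
\newcommand{\sy}{\mathsf y}
\newcommand{\sU}{\mathsf U}
\newcommand{\sfp}{\mathsf p}
\newcommand{\eps}{\epsilon}
\newcommand{\hh}{\tfrac{\hbar}{2}}

\title{\textbf{Quantized bow varieties and quantized Coulomb branches\\ of affine type $A$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the conjecture of Nakajima and Takayama that the quantized Coulomb branch of a quiver gauge theory of affine type $A$ is the quantum hamiltonian reduction attached to a balanced bow diagram. We then remove the balanced condition: at every value of the parameters, the reduction attached to a bow diagram with at least one triangle part is either zero or a quantized Coulomb branch.
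\end{abstract}

\section{Introduction}

This paper has two aims. The first is to quantize the theorem of Nakajima and Takayama \cite[Th.~6.18]{NT}, which identifies the Coulomb branch of a framed quiver gauge theory of affine type $A_{n-1}$ with a Cherkis bow variety. The second is to remove the balanced condition from that theorem, both before and after quantization.

The Coulomb branch $\cM_C$ of \cite{BFN1} is the spectrum of an equivariant Borel--Moore homology group. If the loop rotation and a flavor torus are included in the equivariance, one obtains a noncommutative algebra $\cA$. It is defined over a polynomial ring $R$ in $\hbar$ and the flavor parameters. A bow variety $\cM$ is a hamiltonian reduction of a product of \emph{triangle} and \emph{two-way} parts. Quantizing these parts and then reducing, one obtains a second $R$-algebra $\cB$. It was conjectured in \cite[\S1]{NT} that
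\[
   \cA\cong\cB\qquad\text{if the bow diagram is balanced.}
\]
We prove this for all $n\ge1$ and all dimension vectors $\bv,\bw$ (Theorem~\ref{thm:main}). The isomorphism is defined over $R$ and matches the parameters explicitly. No dominance or genericity is assumed.

Let us recall what was known. For $\bw=0$, and before the open conditions in the definition of a bow variety are imposed, the reduction was introduced by Finkelberg and Rybnikov \cite{FR}. They showed that it is generically a quotient of an affine Borel Yangian. On the other side, $\cA$ at $\hbar=1$ is a truncated shifted Yangian for a quiver without loops or multiple edges \cite{BFN2,We}. It is a parabolic $W$-algebra in dominant cases of finite type $A$ \cite{WWY}, and a spherical Cherednik algebra for the Jordan quiver \cite{KN,BEF,Web}. In the last two cases other descriptions by quantum hamiltonian reduction were thus available. The conjecture itself is recorded as open in \cite{AH}, already for $\bw=0$ and constant $\bv$.

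The gradings on $\cA$ and $\cB$ are not bounded below in general, so the classification of quantizations in the conical case \cite{Lo} does not settle the question. We argue as follows. We decompose a localization of $\cB$ by central characters, and find that difference operators of the kind introduced in \cite{GKLO} act on it. A flatness argument in codimension two shows that all monopole operators act as elements of $\cB$. This gives a homomorphism $\cA\to\cB$ lifting the classical isomorphism. It is surjective by a Nakayama argument in which the quadratic Casimir element supplies the missing boundedness.

For the second aim we quantize two operations on bow diagrams. One is Hanany--Witten transition. The other lowers the dimension between two adjacent two-way parts when the moment map there is too degenerate. It extends the reduction steps for quiver varieties in \cite{CB} and the quantum reflection isomorphisms in \cite{BL}. The point is that it is carried out at every parameter, including the exceptional ones. We obtain the following.
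\begin{itemize}
\item For every bow diagram with at least one triangle part, and every value of $\hbar$ and the other parameters, $\cB$ specializes to zero or to a quantized Coulomb branch of affine type $A$ (Theorem~\ref{thm:all}).
\item Every nonempty affine bow variety of this kind is isomorphic to a balanced one (Corollary~\ref{cor:classical}). A topological form of this statement was asserted in \cite[Rem.~7.27]{NT} and withdrawn in the errata to that paper.
\item In the dominant case $\cA$ is a quantized quiver variety of affine type $A$, with explicit parameters (Corollary~\ref{cor:mirror}).
\end{itemize}

\begin{Remark}
We use the classical theorem of \cite{NT}, only at parameter zero, and do not reprove it. We treat affine bow varieties, that is, the stability parameter is $\nu^{\mathbb R}=0$. The partial resolutions and line bundles of \cite{BFN3} are not quantized here.
\end{Remark}

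In \S\ref{sec:def} we define $\cB$. In \S\ref{sec:Coulomb} we prove the conjecture. In \S\ref{sec:HW} we construct the two operations and derive the applications above.

\section{Quantized bow varieties}\label{sec:def}

\subsection{Quantum hamiltonian reduction}

For matrices with noncommuting entries we use the symmetrized product
\[
 (M\bullet M')_{rs}=\tfrac12\sum_t\,(M_{rt}M'_{ts}+M'_{ts}M_{rt}).
\]
We let $\GL(V)$ act on matrix entries as follows: the matrix unit $e_{rs}$ sends the entry $v_t$ of a column vector to $\delta_{st}v_r$, and the entry $v'_t$ of a row vector to $-\delta_{rt}v'_s$. An $\End(V)$-valued matrix $\Phi$ with entries in an algebra $E$ is a \emph{quantum moment map} if $[\Phi_{rs},\,\cdot\,]=\hbar e_{rs}$ on $E$. For a product $G$ of general linear groups, the \emph{reduction} is the algebra
\[
 (E/E\Phi)^G=E^G/(E\Phi)^G .
\]
Since $G$ is reductive, we have $(E\Phi)^G=(\Phi E)^G$. Moreover reduction commutes with specialization of parameters, and can be performed one factor of $G$ at a time.

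\begin{Lemma}\label{lem:koszul}
Let $E$ be $\hbar$-torsion free with $E/\hbar E$ commutative, and let $J=\sum_j Em_j$. Suppose that $[m_j,m_k]\in\hbar J$, and that all linear relations among the $m_j$ in $E/\hbar E$ are Koszul relations. Then $E/J$ is $\hbar$-torsion free.
\end{Lemma}

\begin{proof}
If $\hbar x=\sum e_jm_j$, then $e_j\equiv\sum_k c_{jk}m_k \bmod \hbar$ with $c_{jk}=-c_{kj}$. Hence $\hbar x\in\sum_{j<k}c_{jk}[m_k,m_j]+\hbar J=\hbar J$.
\end{proof}

Suppose that $X$ and $-Y$ are quantum moment maps of size $v$. Then the $X_{rs}$, and also the $Y_{sr}$, satisfy the relations of the $\hbar e_{rs}$. A symmetric polynomial $f(w_1,\dots,w_v)$ therefore gives central elements $f[X]$ and $f[Y]$ of the algebras generated by these entries. We normalize them so that $w=\hbar(\lambda+\rho)$ on a module of highest weight $\lambda$, where $\rho=(\frac{v-1}2,\dots,\frac{1-v}2)$. Then $\tr X^2$ and $\tr Y^2$ correspond to $\sum w_k^2-\hbar^2|\rho|^2$. Transposition is an anti-automorphism which is trivial on the center. Hence, if the entries of $X$ commute with those of $Y$,
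\begin{equation}\label{eq:match}
 f[X]=f[Y]\quad\text{on any vector killed by the entries of }X-Y .
\end{equation}

Each part of a bow variety lies between two vector spaces $V^-$ and $V^+$. Its quantization will contain quantum moment maps $-Y$ for $\GL(V^-)$ and $X$ for $\GL(V^+)$. Here $Y$ and $X$ are the endomorphisms called $B$ in \cite{NT}, and our Poisson bracket is the negative of the one in \cite[\S5]{NT}. We use the grading
\begin{equation}\label{eq:grading}
 \deg A=\deg b=\deg C=0,\qquad
 \deg X=\deg Y=\deg a=\deg D=\deg\hbar=\deg\eps=\deg\nu=1
\end{equation}
on the generators introduced below.

\subsection{Two-way part}

Let $\cW_\nu$ be the $\CC[\hbar,\nu]$-algebra generated by the entries of $C\colon V^-\to V^+$ and $D\colon V^+\to V^-$. The only nonzero commutators are $[C_{rs},D_{sr}]=\hbar$. Put
\[
 X=\nu-C\bullet D,\qquad Y=\nu-D\bullet C .
\]
If $\dim V^-=\dim V^+=v$, then
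\begin{equation}\label{eq:capelli}
 f[X]=f[Y],\qquad \det C\det D=\prod_k(\nu-w_k+\hh),\qquad \det D\det C=\prod_k(\nu-w_k-\hh).
\end{equation}
To see this, let $D_{sr}$ act on polynomials in $C$ as $-\hbar\,\partial/\partial C_{rs}$. On the summand of the Cauchy decomposition indexed by a partition $\lambda$, we have $w_k=\nu+\hbar(\lambda_k+v-k+\frac12)$ for both $X$ and $Y$. The last two formulas are then the Capelli identity.

\subsection{Triangle part}

Let $U$ be the $\CC[\hbar,\eps]$-algebra generated by the entries of
\[
 Y\in\End V^-,\quad X\in\End V^+,\quad A\colon V^-\to V^+,\quad a\colon\CC\to V^+,\quad b\colon V^-\to\CC .
\]
The relations say that $X$ and $-Y$ are quantum moment maps, that $[a_r,b_s]=\hbar A_{rs}$, and that all other pairs of entries of $A,a,b$ commute. This is the homogenized enveloping algebra of the Lie algebra used in \cite{FR} and \cite[\S5.1]{NT}. Let $\overline\cT_\eps$ be the quotient of $U$ by the entries of
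\begin{equation}\label{eq:tri}
 X\bullet A-A\bullet Y+\eps A+a\bullet b .
\end{equation}
These entries span a module over the Lie algebra. Indeed this holds for the Poisson bracket \cite[Prop.~5.3]{NT}, and symmetrization is equivariant. So the left ideal which they generate is two-sided. Replacing $X+\eps$ by $X$ gives $\overline\cT_\eps=\overline\cT_0[\eps]$. Adding the same scalar to $X$ and $Y$ is an automorphism.

The equation $XA-AY+ab=0$ defines an irreducible reduced complete intersection \cite[Cor.~3.11]{NT}. By Lemma~\ref{lem:koszul}, $\overline\cT_0$ is a flat deformation of its coordinate ring. The triangle part $\widetilde\cM$ is the open subset where the following conditions hold:
\begin{description}
\item[(S1)] no nonzero $Y$-stable subspace is killed by $A$ and $b$;
\item[(S2)] no proper $X$-stable subspace contains the images of $A$ and $a$.
\end{description}
It is a smooth symplectic variety.

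Put $d=\dim V^--\dim V^+$. If $d\ge0$, let $u$ be the square matrix whose rows are those of $A$ together with $bY^{d-1},\dots,bY,b$, and put $\Delta=\det u$. The Hurtubise normal form \cite[Prop.~3.2]{NT} says that $\widetilde\cM=\{\Delta\neq0\}$ and that
\begin{equation}\label{eq:hurtubise}
 \widetilde\cM\cong\GL(V^-)\times\mathcal S,
\end{equation}
where the first component is $u$ and $\mathcal S$ is an affine space with $\GL(V^-)$-invariant coordinates. For $d>0$ the coordinates are the entries of $X$ and $a$ and the coefficients of $bY^d$ in the rows of $u$. For $d=0$ they are the entries of $X$, $a$ and $bA^{-1}$.

The case $d<0$ is reduced to $d>0$ by the isomorphism $(X,Y,A,a,b)\mapsto({}^tY,{}^tX,-{}^tA,{}^tb,{}^ta)$. This shifts the grading on each isotypic component for $\GL(V^-)\times\GL(V^+)$ by a constant. In this case $\Delta=\det(A,a,Xa,\dots,X^{-d-1}a)$. In all cases $\deg\Delta=d(d-1)/2$.

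\begin{Lemma}\label{lem:Delta}
The function $\Delta$ has a unique homogeneous lift to $\overline\cT_0$, again denoted by $\Delta$, such that $[X_{rs},\Delta]=[Y_{rs},\Delta]=\hbar\delta_{rs}\Delta$. It commutes with the entries of $A,a,b$.
\end{Lemma}

\begin{proof}
We may assume $d\ge0$. A semi-invariant homogeneous lift exists by reductivity. In \eqref{eq:hurtubise} the entries of $u$ and the coordinates of $\mathcal S$ are homogeneous of nonnegative degree. The only coordinates of degree zero on $\mathcal S$ are the entries of $bA^{-1}$ when $d=0$. Hence $\widetilde\cM$ has no nonzero covariant of the same type as $1$, $a$ or $b$ and of smaller degree.

If $[a,\Delta]\ne0$, write it as $\hbar^k\phi$ with $k\ge1$ and $\phi\not\equiv0\bmod\hbar$. Then $(\phi\bmod\hbar)/\Delta$ is such a covariant, a contradiction. The same argument applies to $[b,\Delta]$ and to the difference of two lifts. Finally $\hbar A_{rs}=[a_r,b_s]$.
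\end{proof}

Thus $\Delta$ is a normal element, and we define the \emph{quantized triangle part} by
\[
 \cT_\eps=\overline\cT_\eps[\Delta^{-1}].
\]
The algebra $\overline\cT_0$ is nonnegatively graded and is a domain modulo $\hbar$. So $\cT_0$ is $\hbar$-torsion free and $\hbar$-adically separated, with $\cT_0/\hbar\cT_0=\CC[\widetilde\cM]$. From \eqref{eq:hurtubise} we get
\begin{equation}\label{eq:bounded}
\begin{minipage}{0.85\textwidth}
the isotypic components of $\cT_0$ for $\GL(V^-)$ if $d\ge0$, and for $\GL(V^+)$ if $d\le0$, are bounded below in degree.
\end{minipage}
\end{equation}
The algebras $\cW_0$ and $\overline\cT_0$ have an anti-involution $\sigma$ which fixes the generators and sends $\hbar$ to $-\hbar$. It fixes $\Delta$ by uniqueness, so it extends to $\cT_0$.

\subsection{Definition}

A \emph{bow diagram} is an oriented circle with $n\ge1$ points $x$ marked $\times$, with $\ell\ge0$ points $h$ marked $\bigcirc$, and with a vector space $V_\zeta$ on each segment $\zeta$. For a marked point $p$, let $V_p^-$ and $V_p^+$ be the spaces just before and just after $p$. The diagram is \emph{balanced} if $\dim V_h^-=\dim V_h^+$ for all $h$.

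Put $R=\CC[\hbar,\eps_x,\nu_h]$, and let $\fm\subset R$ be the ideal generated by all the variables. Let
\[
 \bE=\bigotimes_x\cT_{\eps_x}\otimes\bigotimes_h\cW_{\nu_h}\quad(\text{over }\CC[\hbar]),\qquad G=\prod_\zeta\GL(V_\zeta).
\]
For the segment $\zeta$ from $p$ to $p'$, the matrix $\Phi_\zeta=X_p-Y_{p'}$ is a quantum moment map for $\GL(V_\zeta)$.

\begin{Definition}
Put $Q=\bE/\bE\Phi$. The \emph{quantized bow variety} is the $R$-algebra $\cB=Q^G$.
\end{Definition}

Since $n\ge1$, any level of the moment map can be absorbed in the parameters by scalar shifts. So at $\hbar=0$ we recover the bow varieties of \cite{NT} with arbitrary $\nu^\CC$ and with $\nu^{\mathbb R}=0$. In the balanced case, the equations \cite[(6.3)]{NT} correspond to $\eps_x=\nu_*^\CC$ for all $x$. For $\ell=0$, the algebra $\cB$ is a localization of that of \cite{FR}, up to a shift of parameters. We shall see in Lemma~\ref{lem:even} that the quantization $\cT_0$ is canonical.

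\section{Quantized bow varieties as Coulomb branches}\label{sec:Coulomb}

In this section the diagram is balanced. Number its $\times$-points $x_i$, $i\in\ZZ/n\ZZ$, along the circle. The arc from $x_{i-1}$ to $x_i$ is called the \emph{vertex} $i$. It contains $\bw_i$ points $\bigcirc$, and its vector spaces have dimension $\bv_i$. We write $X_i,Y_i,A_i,a_i,b_i,\eps_i$ for the data at $x_i$. Let $c_i$ be the composite of the matrices $C$ along the vertex $i$. Put
\[
 E_i=b_ic_ia_{i-1}\quad(n\ge2),\qquad E_0=\tr(A_0c_0)\quad(n=1).
\]
These are elements of $\cB$.

\subsection{Quantized Coulomb branches}

Let $\II=\{(i,k)\mid 1\le k\le\bv_i\}$ and $W=\prod\mathfrak S_{\bv_i}$. For \emph{distinct} $\alpha=(i,k)$ and $\beta=(j,l)$ in $\II$, write $\alpha\sim\beta$ if $j=i$, and $\alpha\to\beta$ if $j=i+1$. Both hold when $n=1$. Put
\[
 P=R[w_\alpha]_{\alpha\in\II},\qquad \Lambda=P^W,\qquad K=\operatorname{Frac}P,\qquad
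 t_{\alpha\beta}=w_\beta-w_\alpha+\eps_i\quad(\alpha\to\beta).
\]

Let $\cA=\cA(\bv,\bw)$ be the quantized Coulomb branch \cite{BFN1} for the group $\prod\GL(\bv_i)$ and the representation
\[
 \bigoplus_i\Hom(\CC^{\bv_i},\CC^{\bv_{i+1}})\oplus\Hom(\CC^{\bw_i},\CC^{\bv_i}).
\]
We take the flavor torus for which the weights are $w_{i+1,l}-w_{i,k}+\eps_i$ and $w_{i,k}-\nu_h$, with $h$ on the vertex $i$. As usual, loop rotation also scales the representation with weight $1/2$. Our $\hbar$ is the negative of the one in \cite{BFN1}.

Let $\cD=\bigoplus_{\lambda\in\ZZ^\II}K\su^\lambda$, with $\su^\lambda f(w)=f(w-\hbar\lambda)\su^\lambda$. We identify a subset $I\subset\II$ with its characteristic vector, and denote its stabilizer by $W_I$. Put $\sU=\su^\II$, and $p_\alpha(z)=\prod_h(z-\nu_h)$, the product being over the $h$ on the vertex of $\alpha$. For $f\in P^{W_I}$ define
\begin{gather*}
 \phi_I=\frac{\prod_{\alpha\in I,\ \beta\notin I,\ \alpha\to\beta}(t_{\alpha\beta}+\hh)}{\prod_{\alpha\in I,\ \beta\notin I,\ \alpha\sim\beta}(w_\alpha-w_\beta)},\qquad
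 M_I[f]=\sum_{g\in W/W_I}g(f\phi_I\su^I),\\
 M_I^-[f]=M_{\II\setminus I}\Big[f\prod_{\alpha\in I}p_\alpha(w_\alpha+\hh)\Big]\sU^{-1}.
\end{gather*}
We write $\phi_\alpha=\phi_{\{\alpha\}}$ and $\sy_\alpha=\phi_\alpha\su^{\{\alpha\}}$.

We need the following facts from \cite[\S\S5, 6]{BFN1} and \cite[App.~A]{BFN2}. For (A3) see also \cite[\S3]{We}.
\begin{description}
\item[(A1)] $\cA$ is a subalgebra of $\cD$, free as a right $\Lambda$-module. The embedding can be reduced modulo $\fm$. It then embeds $\cA/\fm\cA=\CC[\cM_C]$ in the ring of Laurent polynomials in $\su$ over $\CC(w)$.
\item[(A2)] Call a finite $W$-stable set $\Sigma\subset\ZZ^\II$ \emph{closed} if its dominant elements form a lower set for the dominance order. Then $\cA_\Sigma=\cA\cap\bigoplus_{\lambda\in\Sigma}K\su^\lambda$ is finitely generated over $\Lambda$. Its image in $\CC[\cM_C]$ consists of all functions involving only the $\su^\lambda$ with $\lambda\in\Sigma$.
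\item[(A3)] $\cA$ is generated over $\Lambda$ by the dressed minuscule monopole operators $M_I[f]$ and $M_I^-[f]$.
\end{description}
Fact (A3) is \cite[Prop.~6.8]{BFN1}, since the vectors $\pm I$ generate the lattice points of every chamber cut out by the hyperplanes $\lambda_\alpha=\lambda_\beta$ and $\lambda_\alpha=0$.

We grade $\cA$ by $\deg w_\alpha=1$ and $\deg\su^{\{(i,k)\}}=\bv_i-\bv_{i+1}$. Then $\deg\sy_{(i,k)}=\deg E_i$, and each $\cA_\Sigma$ is bounded below.

We map $\Lambda$ to $\cB$ by sending a symmetric polynomial $f$ in the $w_{i,k}$ to $f[Y_i]$. Let $\cM$ be the bow variety with all parameters zero. By Lagrange interpolation, the coordinates of \cite[\S6.5]{NT} give the following form of the classical result.

\begin{Theorem}[{\cite[Th.~6.18]{NT}}]\label{thm:NT}
There is an isomorphism $\Xi_0\colon\CC[\cM_C]\to\CC[\cM]$ of $\Lambda/\fm\Lambda$-algebras which sends $\sum_kw_{i,k}^p\sy_{(i,k)}$ to $b_iY_i^pc_ia_{i-1}$ if $n\ge2$, and to $\tr(A_0Y_0^pc_0)$ if $n=1$.
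\end{Theorem}

Our goal is the following.

\begin{Theorem}\label{thm:main}
For all $n\ge1$, $\bv$ and $\bw$, there is an isomorphism of graded $R$-algebras
\[
 \Xi\colon\cA(\bv,\bw)\xrightarrow{\ \cong\ }\cB .
\]
It is the identity on $\Lambda$, sends $\sum_k\sy_{(i,k)}$ to $E_i$, and reduces to $\Xi_0$ modulo $\fm$.
\end{Theorem}

\subsection{Flatness}

\begin{Proposition}\label{prop:flat}
$\cB$ is flat as a right $\Lambda$-module, $\bigcap_k\fm^k\cB=0$, and $\cB/\fm\cB=\CC[\cM]$.
\end{Proposition}

\begin{proof}
Define $\overline\bE$ and $\overline Q$ using $\overline\cT$ in place of $\cT$. Then $\overline Q/\fm\overline Q$ is the coordinate ring of the scheme $Z$ given by the bow equations without (S1) and (S2).

By \cite[Prop.~6.13]{NT}, with the proof given in the errata, the fibers of the map $Z\to\operatorname{Spec}\Lambda/\fm\Lambda$ have dimension $\sum_i((\bw_i+1)\bv_i^2+\bv_i)$. This is the expected dimension. Hence the entries of $\Phi$, the parameters $\eps,\nu$ and the generators of $\Lambda/\fm\Lambda$ form a regular sequence in the complete intersection $\overline\bE/\hbar\overline\bE$. The order does not matter, since everything is homogeneous for the positive grading in which $C,D$ have degree $1$ and the other generators have degree $2$. By Lemma~\ref{lem:koszul}, the polynomial generators of $\Lambda$ form a regular sequence on $\overline Q$. As $\overline Q$ is nonnegatively graded, it is a free $\Lambda$-module.

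Put $\Delta=\prod_x\Delta_x$. We claim that $Z$ is reduced and that $\Delta$ is not a zero divisor on it. By freeness, it suffices to check this where the $w_\alpha$ are distinct and nonzero. There we may choose eigenbases for all $X$ and $Y$. Then $C$ and $D$ are diagonal with $C_{kk}D_{kk}=-w_{i,k}$, and the remaining equations are
\[
 (w_{i+1,l}-w_{i,k})(A_i)_{lk}=-(a_i)_l(b_i)_k .
\]
If $n\ge2$, these determine $A_i$. We get a smooth irreducible variety, and (S1), (S2) hold wherever all entries of $a$ and $b$ are nonzero. If $n=1$, the $A_{kk}$ are free and $a_kb_k=0$. This scheme is reduced, and $\det A\ne0$ for generic $A_{kk}$ on every component. The claim follows.

Now $Q$ is the direct limit of copies of $\overline Q$ under left multiplication by $\Delta$. So $Q$ is flat over $\Lambda$. By the claim, $\Delta$ is injective on each $\overline Q/\fm^k\overline Q$. Therefore $\overline Q\cap\fm^kQ=\fm^k\overline Q$, and so $\bigcap\fm^kQ=0$. Also $Q/\fm Q$ is the coordinate ring of the reduced scheme $Z\cap\{\Delta\neq0\}$. Take $G$-invariants.
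\end{proof}

\subsection{Difference operators}

Put $\widetilde Q=Q\otimes_\Lambda K$ and $\widetilde\cB=\widetilde Q^G=\cB\otimes_\Lambda K$. We have $\cB\subset\widetilde\cB$ by flatness. By \eqref{eq:match} and \eqref{eq:capelli}, left multiplications by $f[Y_i]$ and by $f[X_{i-1}]$ agree on $\widetilde\cB$. Both act on the vector $1$ by the scalar $f(w)\in K$.

Recall Kostant's theorem, in the form \cite[Th.~2.5]{BG}. Let $L$ be a module with central character $\xi$, and let $F$ be finite dimensional. Suppose that the characters $\xi+\hbar\mu$, for the different weights $\mu$ of $F$, are distinct. Then the center acts semisimply on $F\otimes L$, through these characters. The adjoint action of the $Y_i$ and $X_i$ on $\bE$ is locally finite, and the $w_\alpha$ are independent variables. Hence
\[
 \widetilde Q=\bigoplus_{\lambda,\lambda'\in\ZZ^\II}\widetilde Q_{\lambda,\lambda'},\qquad
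 \widetilde\cB=\bigoplus_\lambda\widetilde\cB_\lambda,\qquad \widetilde\cB_\lambda=\widetilde Q_{\lambda,\lambda}^G,
\]
where $f[Y_i]$ acts on $\widetilde Q_{\lambda,\lambda'}$ by $f(w+\hbar\lambda)$ and $f[X_{i-1}]$ acts by $f(w+\hbar\lambda')$. When written on the left, $w_\alpha$ and $w'_\alpha$ will denote the operators with eigenvalues $w_\alpha+\hbar\lambda_\alpha$ and $w_\alpha+\hbar\lambda'_\alpha$ on $\widetilde Q_{\lambda,\lambda'}$. Nonzero rational functions in the operators $w_\alpha$ are invertible.

Put $q=\frac12\sum_i\tr Y_i^2$. The operator $\Omega=\hbar^{-1}[q,\,\cdot\,]$ is a derivation of $\bE$, and induces one of $\cB$. Let $\cD^+\subset\cD$ be the span of the $K\su^\lambda$ with all $\lambda_\alpha\ge0$.

\begin{Proposition}\label{prop:action}
$\cD^+$ acts on $\widetilde\cB$ so that $w_\alpha$ acts as above and
\[
 \sum_k(w_{i,k}-\hh)^p\,\sy_{(i,k)}\quad\text{acts as left multiplication by }\Omega^p(E_i).
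\]
\end{Proposition}

\begin{proof}
By Kostant's theorem again, we have decompositions of operators on $\widetilde Q$
\[
 b_i=\sum_\alpha b^\alpha,\qquad a_i=\sum_\beta a^\beta,\qquad A_i=\sum_{\alpha,\beta}A^{\alpha\beta},
\]
with $\alpha$ on the vertex $i$ and $\beta$ on the vertex $i+1$. Here $b^\alpha$ raises $w_\alpha$ by $\hbar$, the operator $a^\beta$ raises $w'_\beta$ by $\hbar$, and $A^{\alpha\beta}$ raises both. They preserve all other $w$ and $w'$. Components coming from different triangles commute with each other, and all components commute with the entries of the $c_j$.

If an operator raises $w_\alpha$ by $\hbar$ and preserves the other $w$, then $\hbar^{-1}[q,\,\cdot\,]$ multiplies it by $w_\alpha-\hh$. On the other hand,
\[
 \Omega(b)=b\bullet Y,\qquad \Omega(A)=A\bullet Y,\qquad [\tfrac12\tr X^2,A]=\hbar\,X\bullet A .
\]
Take components in \eqref{eq:tri} and in $[a_r,b_s]=\hbar A_{rs}$. With $t=w'_\beta-w_\alpha+\eps_i$, we find
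\begin{equation}\label{eq:ab}
 b^\alpha_sa^\beta_r=-(t+\hh)A^{\alpha\beta}_{rs},\qquad a^\beta_rb^\alpha_s=-(t-\hh)A^{\alpha\beta}_{rs}.
\end{equation}
This includes the case $n=1$, $\alpha=\beta$. The operators $t\pm\hh$ are invertible, because their eigenvalues involve $\eps_i$.

Next, $[(b\bullet Y)_r,b_s]=\hbar b_rb_s$. Symmetrize this in $r,s$, and take the component raising $w_\alpha$ and $w_\beta$, where $\alpha\sim\beta$. With $S^{\alpha\beta}_{rs}=b^\alpha_rb^\beta_s+b^\alpha_sb^\beta_r$, we obtain
\begin{equation}\label{eq:bb}
 (w_\alpha-w_\beta-\hbar)S^{\alpha\beta}_{rs}=(w_\alpha-w_\beta+\hbar)S^{\beta\alpha}_{rs}.
\end{equation}

For $\alpha,\gamma$ on the vertex $i$, the operator $b^\alpha c_ia^\gamma$ commutes with $G$. If $\alpha\ne\gamma$, it sends $\widetilde\cB_\lambda$ to invariant vectors with $w\neq w'$, and hence kills $\widetilde\cB$. The same is true of $\tr(A^{\alpha\gamma}c_0)$ when $n=1$. Define operators on $\widetilde\cB$ by
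\[
 y_\alpha=b^\alpha c_ia^\alpha\quad(n\ge2),\qquad y_\alpha=\tr(A^{\alpha\alpha}c_0)=-(\eps_0+\hh)^{-1}b^\alpha c_0a^\alpha\quad(n=1),
\]
where the last equality is \eqref{eq:ab}. Then $E_i=\sum_ky_{(i,k)}$ on $\widetilde\cB$. So $\Omega^p(E_i)$ acts as $\sum_k(w_{i,k}-\hh)^py_{(i,k)}$.

It remains to show that the $y_\alpha$ obey the commutation relations of the $\sy_\alpha$. For $\alpha\ne\beta$ these say that $\zeta_{\alpha\beta}^{-1}\sy_\alpha\sy_\beta$ is symmetric in $\alpha$ and $\beta$, where
\[
 \zeta_{\alpha\beta}=\frac{\su^{\{\alpha\}}\phi_\beta\,\su^{-\{\alpha\}}}{\phi_\beta}
 =\left(\frac{t_{\beta\alpha}-\hh}{t_{\beta\alpha}+\hh}\right)^{[\beta\to\alpha]}
  \left(\frac{w_\alpha-w_\beta}{w_\alpha-w_\beta-\hbar}\right)^{[\alpha\sim\beta]} .
\]
Here an exponent is $1$ if its condition holds and $0$ otherwise. Together with the shifts of the $w_\alpha$, these relations present $\cD^+$, since ordered monomials in the $\sy_\alpha$ form a basis over $K$.

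We may ignore the scalar in the case $n=1$. In $y_\alpha y_\beta$, move $a^\alpha$ to the right of $b^\beta$. By \eqref{eq:ab} this produces exactly the first factor of $\zeta_{\alpha\beta}$. That factor commutes with $b^\alpha$ because $\alpha\neq\beta$, and $w'=w$ on $\widetilde\cB$. What remains is
\[
 N_{\alpha\beta}=\sum_{r,s}b_r^\alpha b_s^\beta\,(ca^\alpha)_r(ca^\beta)_s .
\]
If $\alpha$ and $\beta$ lie on different vertices, then $N_{\alpha\beta}=N_{\beta\alpha}$.

Suppose that $\alpha\sim\beta$. Replace $a^\alpha,a^\beta$ in $N_{\alpha\beta}$ by any components $a^\gamma,a^{\gamma'}$ on the same vertex. By \eqref{eq:ab}, the result is a function of $w,w'$ times $(b^\alpha ca^\gamma)(b^\beta ca^{\gamma'})$. This kills $\widetilde\cB$ unless $(\gamma,\gamma')=(\alpha,\beta)$. So on $\widetilde\cB$ we may replace both components by the whole vector $a$. The entries of $ca$ commute with each other, and therefore
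\[
 N_{\alpha\beta}=\tfrac12\sum_{r,s}S^{\alpha\beta}_{rs}(ca)_r(ca)_s .
\]
Now \eqref{eq:bb} supplies the second factor of $\zeta_{\alpha\beta}$.
\end{proof}

\subsection{Monopole operators}

Let $\cC\subset\cA$ be the subalgebra generated by $\Lambda$ and the elements $\sum_kw_{i,k}^p\sy_{(i,k)}$. The next lemma says that $M_I[f]$ lies in $\cC$ away from codimension two. Its proof uses an argument familiar from shuffle algebras; compare \cite{Ne} and \cite[\S3]{We}.

\begin{Lemma}\label{lem:shuffle}
For each $I$ there are coprime homogeneous elements $r\in R\setminus\{0\}$ and $s\in\Lambda\setminus\fm\Lambda$ such that $M_I[f]\,r$ and $M_I[f]\,s$ lie in $\cC$ for all $f\in P^{W_I}$.
\end{Lemma}

\begin{proof}
Choose a total order $\alpha_1\prec\dots\prec\alpha_m$ on $I$. For any $F\in R[z_1,\dots,z_m]$, the algebra $\cC$ contains
\[
 \sum_{\beta_1,\dots,\beta_m}F(z_1,\dots,z_m)\,\sy_{\beta_1}\cdots\sy_{\beta_m},\qquad
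 z_j=w_{\beta_j}-\hbar\,\#\{j'<j\mid\beta_{j'}=\beta_j\},
\]
where $\beta_j$ runs over the vertex of $\alpha_j$. Take
\[
 F=F_0\prod_{j<j',\ \alpha_j\sim\alpha_{j'}}(z_{j'}-z_j+\hbar).
\]
Then the terms with a repeated index vanish. For distinct indices we have
\[
 \sy_{\alpha_1}\cdots\sy_{\alpha_m}=\frac{\phi_I\,g_\prec}{\prod_{\alpha\prec\beta,\ \alpha\sim\beta}(w_\alpha-w_\beta)(w_\beta-w_\alpha+\hbar)}\,\su^I,\qquad
 g_\prec=\prod_{\alpha,\beta\in I,\ \alpha\to\beta}(t_{\alpha\beta}\pm\hh),
\]
where the sign is $+$ if $\alpha\prec\beta$ and $-$ otherwise. So the sum equals $\pm M_I[\partial(F_0g_\prec)]$. Here $\partial$ is the longest divided difference for the group of permutations of $I$ preserving vertices.

Let $J\subset R[w_\alpha]_{\alpha\in I}$ be the ideal generated by the $g_\prec$ for all orders $\prec$. The map $\partial$ is linear over the symmetric polynomials and surjects onto them. These polynomials generate $P^{W_I}$ as a $\Lambda$-module. Hence $M_I[gf]\in\cC$ for every symmetric $g\in J$ and every $f\in P^{W_I}$.

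Take $g=\prod_\prec g_\prec$, and let $s$ be the product of its $W$-translates. Since $g$ commutes with $\su^I$, we get $M_I[f]s\in\cC$. The element $s$ is a product of linear forms, each involving a difference $w_\alpha-w_\beta$. So $s\notin\fm\Lambda$, and $s$ is coprime to every nonzero element of $R$.

It remains to find a nonzero $r\in J\cap R$; it can then be chosen homogeneous, as $J$ is. By the Nullstellensatz, it suffices to show that the $g_\prec$ have no common zero over the algebraic closure of $\operatorname{Frac}R$. Fix a point. For $\alpha\to\beta$ in $I$, write $\beta\lhd\alpha$ if $t_{\alpha\beta}+\hh=0$, and $\alpha\lhd\beta$ if $t_{\alpha\beta}-\hh=0$. Then $\gamma\lhd\gamma'$ implies $w_{\gamma'}-w_\gamma=\hh\pm\eps_i$ for some $i$. Since $\hbar$ and the $\eps_i$ are independent, $\lhd$ has no cycles. For a total order extending $\lhd$, the polynomial $g_\prec$ does not vanish at the point.
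\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Consider the homogeneous elements $x\in\cA$ with the following property: $x$ acts on $\widetilde\cB$ as left multiplication by an element $\Xi(x)\in\cB$ of the same degree, and $\Xi(x)\bmod\fm=\Xi_0(x\bmod\fm)$. Let $\cI$ be their span. Until the action is extended to $\cD$ in Step 3, only elements of $\cD^+$ are considered. Clearly $\cI$ is a subalgebra and $\Xi$ is a homomorphism on it.

Modulo $\fm$, the element $\Omega^p(E_i)$ is $b_iY_i^pc_ia_{i-1}$, or $\tr(A_0Y_0^pc_0)$ if $n=1$. So $\cC\subset\cI$ by Proposition~\ref{prop:action} and Theorem~\ref{thm:NT}.

\medskip\noindent
\emph{Step 1. Let $x\in\cA$ be homogeneous, and let $s,s'\in\Lambda$ be nonzero, homogeneous and coprime, with $s\notin\fm\Lambda$. If $xs$ and $xs'$ lie in $\cI$, then so does $x$.}

We have $\Xi(xs)s'=\Xi(xs')s$. By flatness, $\cB s\cap\cB s'=\cB ss'$, so $\Xi(xs)=x's$ for some $x'\in\cB$. Since $s$ acts invertibly on $\widetilde\cB$, the element $x$ acts as $x'$. The degree of $x'$ is correct because $\cB$ is torsion free. Its reduction is correct because $\CC[\cM]\cong\CC[\cM_C]$ is a domain in which $s\neq0$.

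By Lemma~\ref{lem:shuffle}, it follows that all $M_I[f]$ lie in $\cI$.

\medskip\noindent
\emph{Step 2. Let $\Sigma$ be closed, and put $\cB_\Sigma=\cB\cap\bigoplus_{\lambda\in\Sigma}\widetilde\cB_\lambda$. If $\cA_\Sigma\subset\cI$, then $\Xi(\cA_\Sigma)=\cB_\Sigma$.}

The inclusion $\subset$ is clear, since $\Xi(x)=x\cdot1$. On $\widetilde\cB_\lambda$, the map $\Omega$ is right multiplication by $\omega_\lambda=\langle\lambda,w\rangle+\hh|\lambda|^2$, and these scalars are distinct. So $\cB_\Sigma$ is the kernel of
\[
 \Theta=\prod_{\lambda\in\Sigma}(\Omega-\omega_\lambda)\colon\cB\to\cB .
\]
This is a polynomial in $\Omega$ with coefficients in $\Lambda$, acting on the right.

Modulo $\fm$, $\Omega$ is a derivation of $\CC[\cM]\cong\CC[\cM_C]$. It kills $\Lambda$ and sends $\sum_k w_{i,k}^p\sy_{(i,k)}$ to $\sum_k w_{i,k}^{p+1}\sy_{(i,k)}$. Hence it is the derivation $\su^\lambda\mapsto\langle\lambda,w\rangle\su^\lambda$. By (A2), the kernel of $\Theta$ on $\cB/\fm\cB$ is the image of $\cA_\Sigma$. By flatness, $\fm^k\cB/\fm^{k+1}\cB=\fm^k/\fm^{k+1}\otimes\cB/\fm\cB$. Therefore
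\[
 \cB_\Sigma\cap\fm^k\cB\ \subset\ \Xi(\fm^k\cA_\Sigma)+\fm^{k+1}\cB .
\]
For a homogeneous $y\in\cB_\Sigma$ we thus find $x_k\in\fm^k\cA_\Sigma$, all of degree $\deg y$, such that $y-\Xi(x_0+\dots+x_k)\in\fm^{k+1}\cB$ for every $k$. Since $\cA_\Sigma$ is bounded below, $x_k=0$ for large $k$. Now use $\bigcap\fm^k\cB=0$.

\medskip\noindent
\emph{Step 3. Inverting $\sU$.}

Put
\[
 \Delta_+=\prod_x\Delta_x\prod_h\det C_h,\qquad \Delta_-=\prod_x\Delta_x^{-1}\prod_h\det D_h,\qquad
 \pi_\pm=\prod_\alpha p_\alpha(w_\alpha\pm\hh)\in\Lambda .
\]
The characters of $G$ cancel around the circle, so $\Delta_\pm\in\cB$. By \eqref{eq:capelli}, the products $\Delta_+\Delta_-$ and $\Delta_-\Delta_+$ equal $\pi_-$ and $\pi_+$ up to sign.

By Lemma~\ref{lem:Delta}, $\Delta_+\in\cB_\Sigma$ for the closed set $\Sigma=\{(1,\dots,1)\}$. Here $\cA_\Sigma=\sU\Lambda$, and $\sU=M_\II[1]\in\cI$. Step 2 gives $\Delta_+=\Xi(\sU)f$ with $f\in\Lambda$. With $d_i=\bv_i-\bv_{i+1}$, we have
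\[
 \deg\sU=\sum_i\bv_id_i=\sum_i\frac{d_i(d_i-1)}2=\deg\Delta_+ .
\]
So $f$ is a nonzero constant. Thus $\sU$ acts invertibly on $\widetilde\cB$, and the action extends to $\cD=\cD^+[\sU^{-1}]$.

The element $\sU^-=M_\II^-[1]=\pi_+\sU^{-1}=\sU^{-1}\pi_-$ acts as a constant multiple of $\Delta_-$. Its degree and its reduction are correct because $\sU\sU^-=\pi_-$. Hence $\sU^-\in\cI$.

\medskip\noindent
\emph{Step 4. The operators $M_I^-[f]$.}

Put $I'=\II\setminus I$. Comparing coefficients of $\su^{-I}$, we find
\begin{align*}
 M_I^-[f]\,\pi_-&=M_{I'}\Big[f\prod_{\alpha\in I}p_\alpha(w_\alpha+\hh)\Big]\,\sU^-,\\
 M_I^-[f]\,\pi_+&=\sU^-\cdot\sU\,M_{I'}\Big[f\prod_{\alpha\in I}p_\alpha(w_\alpha+\tfrac{3\hbar}2)\Big]\,\sU^{-1}.
\end{align*}
Conjugation by $\sU$ changes only the dressing of $M_{I'}$. So both right hand sides lie in $\cI$. The polynomials $\pi_+$ and $\pi_-$ are coprime and do not lie in $\fm\Lambda$. By Step 1, $M_I^-[f]\in\cI$.

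\medskip
By (A3) we conclude that $\cI=\cA$. The map $\Xi$ is surjective by Step 2, since every element of $\cB$ lies in some $\cB_\Sigma$. It is injective because it is injective modulo $\fm$, the algebra $\cB$ is flat over $R$, and $\cA$ is free over $R$. \qed

\section{Hanany--Witten transition and its applications}\label{sec:HW}

We write $\cW_\nu(l,m)$ and $\cT_\eps(l,m)$ when $\dim V^-=l$ and $\dim V^+=m$. For two adjacent parts $E$ and $E'$, let $E\diamond E'$ be the reduction of $E\otimes E'$ at the middle segment only. Its \emph{outer matrices} are the $Y$ of $E$ and the $X$ of $E'$. An equivariant isomorphism which preserves the outer matrices can be substituted in any bow diagram.

\subsection{Even quantizations}

Let $M$ be a smooth affine symplectic variety with a hamiltonian action of a product $H$ of general linear groups. Suppose that $\CC[M]$ has an $H$-invariant grading in which the bracket has degree $-1$ and the moment map has degree $1$.

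By an \emph{even quantization} of $M$ we mean a graded $\hbar$-torsion free $\CC[\hbar]$-algebra $E$ with a rational $H$-action, together with the following:
\begin{itemize}
\item a graded equivariant Poisson isomorphism $E/\hbar E=\CC[M]$;
\item a quantum moment map of degree $1$ lifting the classical one;
\item a graded equivariant anti-involution $\sigma$ which is trivial modulo $\hbar$, sends $\hbar$ to $-\hbar$, and fixes the moment map.
\end{itemize}
We also require the $H$-isotypic components of $E$ to be bounded below. Examples are $\cW_0$ and $\cT_0$. The next lemma is an equivariant form of the uniqueness of even quantizations in \cite{BK,Lo}.

\begin{Lemma}\label{lem:even}
Any two even quantizations of $M$ are isomorphic, compatibly with all the structure.
\end{Lemma}

\begin{proof}
Choose a graded equivariant linear lift $\CC[M]\to E^\sigma$. By boundedness it identifies $E$ with $\CC[M][\hbar]$. The product is $\sum\hbar^kC_k$, where $C_k$ is equivariant of degree $-k$ and $C_k(g,f)=(-1)^kC_k(f,g)$. In particular $C_1$ is half the Poisson bracket. Suppose that two such products agree below order $k\ge2$. Their difference $\gamma$ in order $k$ is a Hochschild cocycle.

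If $k$ is even, $\gamma$ is symmetric. It defines a commutative square zero extension of the smooth algebra $\CC[M]$, which splits equivariantly. So $\gamma$ is removed by a transformation $1+\hbar^k\phi$, with $\phi$ equivariant of degree $-k$.

If $k$ is odd, $\gamma$ is skew-symmetric, and hence is a bivector field. The Jacobi identity in order $k+1$ says that the corresponding $2$-form is closed. This form has degree $2-k\ne0$, so it has an invariant homogeneous primitive by Cartan's formula. Thus $\gamma$ is removed by $1+\hbar^{k-1}\xi$ for an invariant vector field $\xi$ of degree $1-k$.

All these transformations are even in $\hbar$. By boundedness, only finitely many of them move any given element. Their composite is a graded equivariant isomorphism commuting with $\sigma$.

Finally, two quantum moment maps differ by central elements of degree $1$, which are divisible by $\hbar$ and fixed by $\sigma$. The leading term of a central element is locally constant, and so has degree zero. A nonzero difference would therefore be $\hbar z$ with $z\not\equiv0\bmod\hbar$. Such an element is not fixed by $\sigma$.
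\end{proof}

\subsection{Hanany--Witten transition}

\begin{Proposition}\label{prop:HW}
Let $l,k\ge0$ and $m+m'=l+k+1$. If $m,m'\ge0$, there is an equivariant isomorphism over $\CC[\hbar,\eps,\nu]$, preserving the outer matrices,
\[
 \cW_\nu(l,m)\diamond\cT_\eps(m,k)\ \cong\ \cT_\eps(l,m')\diamond\cW_{\nu-\eps}(m',k).
\]
If one of $m,m'$ is negative, the side which is defined is zero.
\end{Proposition}

\begin{proof}
By scalar shifts, each side is obtained from its version at $\eps=\nu=0$ by adding $\nu$ to the outer matrix $Y$ and $\nu-\eps$ to the outer matrix $X$. So we may assume $\eps=\nu=0$.

We check that the left hand side $E$ is an even quantization of the classical reduction, for $H=\GL(l)\times\GL(k)$. The right hand side is treated symmetrically. By (S1), the group $\GL(m)$ acts freely on the triangle part. So the moment map is a submersion, the classical reduction is smooth, and $E$ is $\hbar$-torsion free by Lemma~\ref{lem:koszul}. The anti-involution $\sigma$ descends to $E$, since the invariant parts of the left and right ideals generated by $\Phi$ coincide.

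If $k\ge m$, boundedness follows from \eqref{eq:bounded}, as $\cW_0$ is nonnegatively graded. Suppose that $k<m$. A $\GL(l)$-isotypic component of $\cW_0$ is generated over $\cW_0^{\GL(l)}$ by a finite dimensional graded $\GL(m)$-module $F$. The algebra $\cW_0^{\GL(l)}$ is generated by the entries of $X$, which can be moved to the triangle in the reduction. So the corresponding component of $E$ is a quotient of $(F\otimes\cT_0)^{\GL(m)}$. This is bounded below by \eqref{eq:bounded}.

By \cite[Prop.~7.1]{NT}, the two classical reductions are related by an $H$-equivariant symplectic isomorphism preserving the outer matrices. In it the new middle space is the cokernel of the injective map
\[
 (D,A,b)\colon\CC^m\to\CC^l\oplus\CC^k\oplus\CC .
\]
The new maps $A$, $-D$, $a$ are induced by the inclusions of the three summands. The new $C$ is induced by $(AC,X,a)$, and the new $b$ is $bC$. This isomorphism respects the grading \eqref{eq:grading}: after scaling by $t$, identify the two cokernels by $\operatorname{diag}(1,t,t)$. Now apply Lemma~\ref{lem:even}.

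If $m'<0$, the displayed map cannot be injective, so the classical reduction is empty. Then $E=\hbar E$, and $E=0$ by boundedness. The case $m<0$ is symmetric.
\end{proof}

\subsection{Quantized quiver varieties}

Classically, the reduction $\cW_0(l,m)\diamond\cT_0(m,m)$ is the symplectic vector space with coordinates $(AC,a)$ and $(DA^{-1},bA^{-1})$; see case (i) in \cite[App.]{NT}. By Lemma~\ref{lem:even},
\begin{equation}\label{eq:framing}
\begin{gathered}
 \cW_\nu(l,m)\diamond\cT_\eps(m,m)\ \cong\ \text{the Weyl algebra on }C,D,a,b,\\
 Y=\nu-D\bullet C,\qquad X=\nu-\eps-C\bullet D-a\bullet b,
\end{gathered}
\end{equation}
where now $[a_r,b_s]=\hbar\delta_{rs}$. The right hand side is again a two-way part, with $l+1$ in place of $l$. So \eqref{eq:framing} can be iterated.

\begin{Corollary}\label{cor:mirror}
Suppose that $\ell=\sum\bw_i\ge1$ and that $\bw_i+\bv_{i-1}+\bv_{i+1}-2\bv_i\ge0$ for all $i$. Then $\cA(\bv,\bw)$ is isomorphic over $R$ to the reduction of the Weyl algebra of the framed cyclic quiver with $\ell$ vertices and with the dimension vectors of \textup{\cite[Cor.~7.21]{NT}}. At the vertex between consecutive points $h$ and $h'$, the relation is
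\[
 D_{h'}\bullet C_{h'}-C_h\bullet D_h-a\bullet b=\nu_{h'}-\nu_h+\sum_x\eps_x .
\]
Here $a,b$ are the framing matrices, and $x$ runs over the $\times$-points between $h$ and $h'$ in the balanced diagram.
\end{Corollary}

\begin{proof}
By \cite[Prop.~7.20]{NT}, transitions lead to a diagram with $\dim V_x^-=\dim V_x^+$ for all $x$. No negative dimension occurs on the way, by Proposition~\ref{prop:HW} and because $\cB\cong\cA$ is nonzero. The right hand side of the relation is unchanged under transitions. Now apply \eqref{eq:framing}.
\end{proof}

\subsection{Two adjacent two-way parts}

In this subsection $\hbar,\nu,\nu'$ are complex numbers, and $\hbar=0$ is allowed. Consider $\cW_\nu(l,m)\diamond\cW_{\nu'}(m,k)$, and put
\[
 N=l+k,\qquad \tau=\nu-\nu'-N\hh .
\]

\begin{Proposition}\label{prop:reflection}
Suppose that $2m>N$. Let $s$ be the largest of $-1$, $N-m$, and the numbers $\min(j,N-j)$ for integers $0\le j\le N$ with $\tau+j\hbar=0$. If $s=-1$, then $\cW_\nu(l,m)\diamond\cW_{\nu'}(m,k)=0$. Otherwise there is an equivariant isomorphism, preserving the outer matrices,
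\[
 \cW_\nu(l,m)\diamond\cW_{\nu'}(m,k)\ \cong\ \cW_{\nu-\kappa}(l,s)\diamond\cW_{\nu'+\kappa}(s,k).
\]
Here $\kappa$ is one of the two numbers $(m-s)\hh$ and $(m-s)\hh+\tau+(N-m)\hbar$.
\end{Proposition}

Note that $N-m\le s\le N/2<m$.

\begin{proof}
Let $(C,D)$ and $(C',D')$ be the matrices of the two parts. Form the $N\times m$ matrices $x=\binom{-D}{C'}$ and $\sfp=-{}^t(C,D')$. Then $[\sfp_{ar},x_{br'}]=\hbar\delta_{ab}\delta_{rr'}$. Put
\[
 e_{ab}=\sum_rx_{ar}\sfp_{br},\qquad f_{rr'}=\sum_ax_{ar'}\sfp_{ar}.
\]
Our algebra is the reduction $\cG(m,\tau)$ of this Weyl algebra by the relation $f=\tau$. Its outer matrices are $\nu-m\hh-e^{(l)}$ and $\nu'+m\hh+e^{(k)}$, where $e^{(l)}$ and $e^{(k)}$ are the diagonal blocks of $e$.

\smallskip
(a) \emph{A presentation.} With $\gamma=\tau+(N-m)\hbar$, a direct computation gives
\[
 \sum_{r,r'}x_{ar}\sfp_{br'}(f-\tau)_{rr'}=(e^2-\gamma e)_{ab},\qquad \tr(f-\tau)=\tr e-m\tau .
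\]
By the first fundamental theorem for $\GL(m)$, the invariants in the Weyl algebra are generated by the $e_{ab}$. By the same theorem, the invariant part of the left ideal is generated by the elements just displayed.

For $j\le m$, discarding the last $m-j$ columns of $x$ and $\sfp$ gives a surjection of the algebras of invariants, with $e\mapsto e$. When $\tau=-j\hbar$, the pairs $(m,\tau)$ and $(j,-m\hbar)$ have the same $\gamma$ and the same trace. Hence there is a surjection
\begin{equation}\label{eq:surj}
 \cG(m,-j\hbar)\to\cG(j,-m\hbar),\qquad e\mapsto e .
\end{equation}

\smallskip
(b) \emph{Vanishing of minors.} For $0\le2p\le N$, let $\mu_p=\det(e_{ab})_{a\le p,\ b>N-p}$, with $\mu_0=1$. The entries of this corner block commute. We claim that
\begin{equation}\label{eq:minor}
 \prod_{j=p}^{N-p}(\tau+j\hbar)\cdot\mu_p=0\quad\text{in }\cG(m,\tau),\quad\text{if }p>N-m .
\end{equation}
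We use Grassmann variables $\psi_r,\bar\psi_r$ $(1\le r\le m)$, as in the exterior calculus proofs of Capelli identities \cite{IU}. Put
\[
 \xi_a=\sum_r x_{ar}\psi_r,\qquad \eta_a=\sum_r\sfp_{ar}\bar\psi_r,\qquad \omega=\sum_r\psi_r\bar\psi_r .
\]
The $\xi_a$ and $\eta_a$ anticommute, except that $\xi_a\eta_a+\eta_a\xi_a=-\hbar\omega$. So the elements $n_a=\xi_a\eta_a$ commute, and $n_a(n_a+\hbar\omega)=0$.

Let $\theta=\xi_1\cdots\xi_p\,\eta_{N-p+1}\cdots\eta_N$. Then $\theta n_a=0$ for $a\le p$, and $\theta n_a=-\hbar\omega\theta$ for $a>N-p$. The sum $F'$ of the other $N-2p$ elements $n_a$ satisfies $\prod_{j=0}^{N-2p}(F'+j\hbar\omega)=0$. Hence, with $F=\sum_an_a=\sum f_{rr'}\psi_{r'}\bar\psi_r$,
\[
 \theta\prod_{j=p}^{N-p}(F+j\hbar\omega)=0 .
\]
Modulo the left ideal generated by $f-\tau$, we may replace each $F$ by $\tau\omega$. Then multiply by $\omega^{m+p-N-1}$; the exponent is nonnegative by assumption. By the Cauchy--Binet formula, the top coefficient of $\theta\omega^{m-p}$ is $\pm(m-p)!\,\mu_p$. This proves \eqref{eq:minor}.

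\smallskip
(c) \emph{Comparison with orbit closures.} For $0\le 2s\le N$, let $O_s$ be the variety of $N\times N$ matrices $e$ with $e^2=0$ and rank at most $s$. Its ideal is generated by the entries of $e^2$, by $\tr e$, and by the minors of size $s+1$ \cite{St,Wey}. The span of these minors is the sum of the $\GL(N)$-module generated by $\mu_{s+1}$ and a complement made of partial traces. The complement lies in the ideal generated by $e^2$ and $\tr e$. If $2s+2>N$, only the complement is present, and we read $\mu_{s+1}$ as $0$.

Let $U_s(\gamma,t)$ be the quotient of the algebra generated by the $e_{ab}$, with $[e_{ab},e_{cd}]=\hbar(\delta_{bc}e_{ad}-\delta_{ad}e_{cb})$, by the $\GL(N)$-stable ideal generated by $e^2-\gamma e$, $\tr e-t$ and $\mu_{s+1}$. By the above, $\gr U_s(\gamma,t)$ is a quotient of $\CC[O_s]$.

On the other hand, let $0\le j\le N$ and $s=\min(j,N-j)$. Restrict to the locus where $x$ has rank $j$. This maps $\cG(j,\tau)$ to the global sections of a filtered sheaf of algebras on $\mathrm{Gr}(j,N)$, whose associated graded is the sheaf of functions on $T^*\mathrm{Gr}(j,N)$. (For $\hbar\ne0$ it is a sheaf of twisted differential operators.) The moment map $T^*\mathrm{Gr}(j,N)\to O_s$ is proper and birational, and $O_s$ is normal \cite{KP}. So $\cG(j,\tau)$ has a quotient whose associated graded is $\CC[O_s]$.

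Consequently, if $\mu_{s+1}=0$ in $\cG(m,\tau)$ and $\cG(m,\tau)$ has such a quotient, then $\cG(m,\tau)=U_s(\gamma,m\tau)$. In particular, the Cauchy--Binet formula gives
\begin{equation}\label{eq:flatcase}
 \cG(s,\tau')=U_s\big(\tau'+(N-s)\hbar,\ s\tau'\big)\qquad(2s\le N,\ \tau'\in\CC).
\end{equation}

\smallskip
(d) \emph{Conclusion.} Let $s$ be as in the statement. By its definition and \eqref{eq:minor}, $\mu_{s+1}=0$ in $\cG(m,\tau)$. If $s=-1$, the algebra is therefore zero.

If $s=N-m\geq0$, put $(j,\tau_j)=(m,\tau)$. In the remaining case choose $j$ with $\tau=-j\hbar$ and $\min(j,N-j)=s$, and put $\tau_j=-m\hbar$; then $j\le N-s<m$. In both cases $\cG(m,\tau)$ surjects onto $\cG(j,\tau_j)$, by \eqref{eq:surj}. By (c),
\[
 \cG(m,\tau)=U_s(\gamma,j\tau_j),\qquad \gamma=\tau_j+(N-j)\hbar .
\]
If $j=s$, this is $\cG(s,\tau_j)$ by \eqref{eq:flatcase}. If $j=N-s$, the substitution $e=e'+\gamma$ fixes $\mu_{s+1}$ and identifies it with
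\[
 U_s(-\gamma,\,j\tau_j-N\gamma)=\cG(s,-\tau_j-N\hbar).
\]
So in both cases $\cG(m,\tau)\cong\cG(s,\tau')$ with $e=e'+c$, where $c\in\{0,\gamma\}$ and $\tau'+(N-s)\hbar=\gamma-2c$. Put $\kappa=c+(m-s)\hh$. Then $\tau'=\tau-2\kappa$, and the outer matrices agree.
\end{proof}

\subsection{Arbitrary bow diagrams}

Lift a bow diagram to the real line, and number the intervals between consecutive $\times$-points by integers in increasing order. For a point $h$ in the interval $p_h$, put
\[
 \lambda_h=p_h+\dim V_h^+-\dim V_h^- .
\]
This number is unchanged under Hanany--Witten transitions; compare \cite[\S7.3]{NT}. Number the $\bigcirc$-points $h_j$, $j\in\ZZ$, in increasing order, and write $\lambda_j=\lambda_{h_j}$. Then $\lambda_{j+\ell}=\lambda_j+n$. We call the diagram \emph{ordered} if $\lambda_j\le\lambda_{j+1}$ for all $j$. Balanced diagrams, and all diagrams with $\ell\le1$, are ordered.

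\begin{Theorem}\label{thm:all}
Consider any bow diagram with $n\ge1$.

\textup{(1)} If it is ordered, then $\cB$ is zero or is isomorphic over $R$ to a quantized Coulomb branch $\cA(\bv,\bw)$ of affine type $A_{n-1}$, after each $\nu_h$ is shifted by an integral combination of the $\eps_x$. Here $\bw_i$ is the number of points $h$ on the circle with $\lambda_h\equiv i \bmod n$.

\textup{(2)} In general, fix any complex values of $\hbar$, $\eps_x$, $\nu_h$. Then the specialization of $\cB$ is zero or is isomorphic to a specialization of some $\cA(\bv,\bw)$ of affine type $A_{n-1}$ with $\sum\bw_i=\ell$, at the same values of $\hbar$ and $\eps_x$.
\end{Theorem}

The proof computes $\bv$, $\bw$ and the new parameters in finitely many steps. If a step produces the zero algebra, we stop.

\begin{proof}
(1) Suppose that $p_h<\lambda_h$ for some $h$. Since the diagram is ordered, the same holds for the last $\bigcirc$-point in that interval. Move this point to the right across the next $\times$ by Proposition~\ref{prop:HW}. If $p_h>\lambda_h$, move the first $\bigcirc$-point of the interval to the left. Each move lowers $\sum_h|\lambda_h-p_h|$. So we reach a balanced diagram, and Theorem~\ref{thm:main} applies.

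(2) Suppose that $\lambda_j>\lambda_{j+1}$; then $\ell\ge2$. By transitions, make $h_j$ and $h_{j+1}$ adjacent, with surrounding dimensions $l,m,k$. Then $2m-l-k=\lambda_j-\lambda_{j+1}>0$. Proposition~\ref{prop:reflection} replaces $m$ by $m-d$, where $0<d\le\lambda_j-\lambda_{j+1}$. This replaces $(\lambda_j,\lambda_{j+1})$ by $(\lambda_j-d,\lambda_{j+1}+d)$. The quantity
\[
 \sum_{i\in\ZZ/\ell\ZZ}\Big(\lambda_i-\frac{in}\ell\Big)^2\ \in\ \ell^{-2}\ZZ_{\ge0}
\]
decreases by $2d(\lambda_j-\lambda_{j+1}+n/\ell-d)>0$. So the process ends at an ordered diagram, and (1) applies.
\end{proof}

\begin{Corollary}\label{cor:classical}
Every nonempty bow variety with $n\ge1$, $\nu^{\mathbb R}=0$ and arbitrary $\nu^\CC$ is isomorphic, as a scheme, to a balanced bow variety. If $\nu^\CC=0$, it is the Coulomb branch of a framed quiver gauge theory of affine type $A_{n-1}$. In particular it is then reduced, irreducible and normal.
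\end{Corollary}

\begin{proof}
Take $\hbar=0$ in Theorem~\ref{thm:all}. If all parameters are zero, they remain zero in Propositions~\ref{prop:HW} and~\ref{prop:reflection}. Coulomb branches are normal integral schemes by \cite{BFN1}.
\end{proof}

In Theorem~\ref{thm:all}(2) the gauge theory must be allowed to depend on the parameters, as the following example shows.

\begin{Example}
Take the diagram $0\ \bigcirc\ 2\ \times\ 2\ \times\ 2\ \bigcirc\ 0$, with its two ends joined, and put $\hbar=1$. By \eqref{eq:framing}, $\cB$ is $\cG(2,\tau)$ with $N=2$, where $\tau$ is a nonconstant affine function of the parameters. By Proposition~\ref{prop:reflection}, it equals $\CC$ for $\tau\ne-1$. For $\tau=-1$ it is an infinite dimensional central quotient of $U(\mathfrak{sl}_2)$. Thus $\cB$ is not flat over $R$, and Theorem~\ref{thm:all}(1) fails for this diagram, which is not ordered.
\end{Example}

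\end{document}
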